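\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EOP}{E_{\mathrm{OP}}}
\newcommand{\Lh}{\Lambda_{\mathrm{hom}}}

\begin{document}
\title{Exact ground state for random potential systems with arbitrary hopping:
rare regions and the limits of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ground-state energy of a Hermitian hopping matrix on $M$
states plus an independent random potential, in the limit of diverging
connectivity. The geometry, the phases of the hopping coefficients and the laws
of the potential are arbitrary. The error, measured in units of the largest
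total hopping rate of a state, vanishes uniformly in all of these and in $M$.
For homogeneous systems the energy solves an effective-medium equation in which
the law of the potential may be deformed from state to state, at a total
relative entropy of at most $\log M$. The undeformed law gives the equation of
Ostilli and Presilla. We prove that their equation holds for every law if and
only if the hopping matrix has no traps, that is, no abundant small sets of
states carrying a finite fraction of the hopping energy. The condition holds for
lattice fermions and hard-core bosons at any positive density. It can fail
although the connectivity diverges: we solve a many-body model in which it
does, and find a first-order transition to a phase that is neither normal nor
frozen.
\end{abstract}

\section{Introduction}
Many models of disordered quantum matter reduce to a matrix $H=K+V$, where a
deterministic hopping operator $K$ connects $M$ states and a diagonal potential
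$V$ gives each state an independent random energy. The Anderson model and the
quantum random energy model are two examples.

Ostilli and Presilla \cite{OP} proposed that, whenever the number of links of
each state diverges, the lowest eigenvalue $E_0$ of $H$ solves
\begin{equation}\label{OPeq}
\int\frac{p(dv)}{v-E_0}=\frac1{|E_0^{(0)}|},\qquad E_0\le v_{\min}.
\end{equation}
Here $p$ is the law of the potential, $v_{\min}$ is the bottom of its support
and $E_0^{(0)}$ is the lowest eigenvalue of $K$. If there is no solution, $E_0$
stays at $v_{\min}$ and the system is frozen. The equation is universal, since
$K$ enters only through $E_0^{(0)}$. Its derivation treats the potential values
met along a long path as independent. It agrees with exact diagonalizations and
underlies later work on random energy models and on condensation in the space of
states \cite{PO,OP21}. We know of no proof of it for general $K$, nor of a
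description of its range of validity.

The sharp rigorous results concern particular geometries. The closest are those
of Manai and Warzel \cite{MW1,MW2}, who established the phase diagram predicted
in \cite{Gold,JKKM} and the low-energy spectrum for a Gaussian potential on the
hypercube. Extremal eigenvalues have also been studied on the complete graph
\cite{FM} and, for strong potentials, on the hypercube \cite{AGH}. On a lattice
of fixed dimension the ground state lies in a rare region \cite{Lif}, whose
shape solves a variational problem \cite{GM}. For general matrices, the norms of
random submatrices, which correspond to the levels $0$ and $\infty$, have been
bounded up to constants and factors of $\log M$ \cite{RV,Tropp}.

In this paper we find the equation that replaces (\ref{OPeq}) for every geometry
and every law, and we prove it. From it we obtain a necessary and sufficient
condition on $K$ for universality. The condition proves Eq.~(\ref{OPeq}) for the
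lattice models of \cite{OP}, fermions included, and it shows that diverging
connectivity alone is not enough.

The proof uses several known ideas. Covering a rare event by convex sets is a
method of Cook and Dembo \cite{CD} in the theory of nonlinear large deviations
\cite{ChD}; see also \cite{Cs}. We encode an eigenvector by a sparse random
sample, as in Maurey's method \cite{Pis} and in Sapozhenko's containers
\cite{Sap}. Counting only connected supports goes back to Bilu and Linial
\cite{BL}, and submatrices of logarithmic size play a related role for matrices
with independent entries \cite{LS}. The new step is a convex covering whose
entropy is negligible locally, around each state. This is what removes all
dependence on $M$.

Section~\ref{models} defines the models and Section~\ref{main} states the
results. The equation for $E_0$ is proved in Section~\ref{proof} and the
universality criterion in Section~\ref{thermo}. Section~\ref{lattice} treats
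lattice fermions and bosons, and Section~\ref{trapped} a model that is not
universal. Section~\ref{concl} concludes.

\section{Random potential systems}\label{models}
Let $\F$ be a set of $M$ states and let $H=V-T$, where $T=-K$ is a Hermitian
matrix with zero diagonal. The diagonal entries $V_x$, $x\in\F$, are independent
real random variables with arbitrary laws $p_x$. A deterministic interaction can
be included by shifting these laws. We put $V_{\min}=\min_xV_x$. The unit of
energy and the number $\delta$ are chosen so that
\begin{equation}\label{norm}
\sum_y|T_{xy}|\le1,\qquad |T_{xy}|\le\delta\qquad\text{for all }x,y .
\end{equation}
If all nonzero hopping coefficients have modulus $\eta$ and a state has at most
$A$ links, the unit is $\eta A$ and $\delta=1/A$. Thus $\delta\to0$ is the limit
of diverging connectivity. By (\ref{norm}), $T$ is a contraction on $\ell^1$,
$\ell^2$ and $\ell^\infty$, and each column of $T$ has squared norm at most
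$\delta$. Norms without a subscript are Euclidean or operator norms. We write
$\lambda_0=|E_0^{(0)}|$ for the largest eigenvalue of $T$.

A system is \emph{homogeneous} if all the $p_x$ are equal and some transitive
group of permutations of $\F$ preserves $T$, up to conjugation by diagonal
unitary matrices.

We identify a function $g\ge0$ on $\F$ with a diagonal matrix and define
\[
\lambda(g)=\text{largest eigenvalue of }g^{1/2}Tg^{1/2}.
\]
Since the trace vanishes, $\lambda(g)\ge0$. For $g>0$ and $s\ge0$,
\begin{equation}\label{BS}
\lambda(g)\le s\iff T\le s\,g^{-1},
\end{equation}
so $\lambda$ is nondecreasing in $g$. For constant $g$ we have
$\lambda(g)=\lambda_0g$. For the indicator of a set $S$, the number
$-\lambda(1_S)$ is the lowest hopping energy of a wave function confined to $S$.

For a law $p$ with $v_{\min}>-\infty$, the prediction (\ref{OPeq}), frozen phase
included, is
\[
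\EOP(p)=\sup\Big\{E<v_{\min}:\ \lambda_0\int\frac{p(dv)}{v-E}<1\Big\}.
\]

\section{Main result}\label{main}
A \emph{profile} $\mu=(\mu_x)_{x\in\F}$ assigns a probability law on
$\mathbb R$ to each state. Its \emph{support} is $\{x:\mu_x\ne p_x\}$ and its
\emph{cost} is
\[
I(\mu)=\sum_xh(\mu_x|p_x),\qquad h(\nu|p)=\int\log\frac{d\nu}{dp}\,d\nu ,
\]
with $h=\infty$ if $\nu$ has no density with respect to $p$. A finite family of
profiles $\mu^j$ is \emph{admissible} if their supports are pairwise disjoint
and
\[
\sum_je^{-I(\mu^j)}\ge1 .
\]
Informally, a typical sample of the potential then imitates one of them. The
undeformed profile $(p_x)$ alone is an admissible family.

For a bounded measurable $f\ge0$, let $\mu f$ be the function
$x\mapsto\int f\,d\mu_x$, and define
\[
\Lambda[f]=\sup_{\{\mu^j\}\ \mathrm{admissible}}\ \min_j\lambda(\mu^jf),
\qquad
\Lh[f]=\sup_{I(\mu)\le\log M}\lambda(\mu f).
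\]
To allow laws that are unbounded or depend on $M$, we fix an energy resolution
$\tau\in(0,1)$ and set
\[
f_E(v)=\frac1{\max(v-E,\tau)},\qquad E_*=\sup\{E:\ \Lambda[f_E]<1\}.
\]
The function $E\mapsto\Lambda[f_E]$ is deterministic and nondecreasing.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that, if
$\delta\le\exp(-C\tau^{-12})$, then for every $M$, every $T$ satisfying
{\rm(\ref{norm})} and all laws $p_x$,
\begin{equation}\label{result}
\PP\big(\,|E_0-\min(V_{\min},E_*)|>2\tau\,\big)\le\tau .
\end{equation}
For homogeneous systems the same holds with $\Lh$ in place of $\Lambda$.
\end{theorem}

The resolution drops out when all the $p_x$ equal a fixed law $p$ with
$v_{\min}>-\infty$. Indeed $V_{\min}\to v_{\min}$ in probability as
$M\to\infty$, and for $E\le v_{\min}-\tau$ the cut-off in $f_E$ has no effect on
profiles of finite cost. Removing it therefore changes $\min(v_{\min},E_*)$ by
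at most $\tau$. For homogeneous systems with $M\to\infty$ and $\delta\to0$, it
follows that $E_0$ is given, up to an error that vanishes in probability, by
\begin{equation}\label{neweq}
\sup_{I(\mu)\le\log M}\lambda\Big(x\mapsto\int\frac{\mu_x(dv)}{v-E_0}\Big)=1,
\qquad E_0\le v_{\min}.
\end{equation}
As for $\EOP$, the solution means the supremum of the energies below $v_{\min}$
at which the left side is smaller than $1$. Equation (\ref{OPeq}) is
Eq.~(\ref{neweq}) with $\log M$ replaced by $0$.

The difference between the two is governed by the \emph{trap depth}
\[
\Theta=\max\Big\{\min_j\lambda(1_{S_j}):\ S_j\subset\F\text{ pairwise disjoint},
\ \sum_je^{-|S_j|}\ge1\Big\},
\]
which depends only on $T$. A family has at most $M$ nonempty members, so
\begin{equation}\label{Thetap}
\Theta\le\Theta':=\max_{|S|\le\log M}\lambda(1_S).
\end{equation}

\begin{theorem}\label{thm2}
Consider a sequence of nonzero hopping matrices with $M\to\infty$ and
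$\delta\to0$, and identically distributed $V_x$. The following statements are
equivalent, the limits in {\rm(b)} and {\rm(c)} being in probability.
\begin{itemize}
\item[\rm(a)] $\Theta\to0$.
\item[\rm(b)] $E_0-\EOP(p)\to0$ for every fixed law $p$ with $v_{\min}>-\infty$.
\item[\rm(c)] $E_0-\EOP(\hat p)\to0$ for every sequence of laws, where $\hat p$
is the empirical distribution of the values $V_x$.
\end{itemize}
For homogeneous systems they are also equivalent to $\Theta'\to0$.
\end{theorem}

Statement (c) says that the system has the same energy as the uniformly fully
connected model with the same potential levels.

\section{Proof of Equation (\ref{result})}\label{proof}
Fix $\eps\in(0,1)$ and a measurable $f:\mathbb R\to[0,1]$. Put $D_x=f(V_x)$ and
$\bar g_x=\EE D_x$. In this section we assume
\begin{equation}\label{small}
\delta\le\exp(-C_0\eps^{-6}),
\end{equation}
where $C_0$ is a large absolute constant. We shall prove two bounds.

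\begin{proposition}\label{low}
If an admissible family has $\lambda(\mu^jf)\ge t$ for all $j$, then
$\PP(\lambda(D)<t-\eps)\le\eps$.
\end{proposition}

\begin{proposition}\label{up}
There is $c\in(0,1)$, depending only on $\eps$, with the following property. If
$t\ge\lambda(\bar g)$ and $\PP(\lambda(D)>t+\eps)>\eps$, then
\begin{itemize}
\item[\rm(i)] some admissible family has $\lambda(\mu^jf)>t$ for all $j$;
\item[\rm(ii)] there are disjoint sets $S_j$ with $\lambda(1_{S_j})\ge c$ and
$\sum_je^{-c|S_j|}\ge1$.
\end{itemize}
\end{proposition}

Letting $t\uparrow\Lambda[f]$ in the first and taking $t=\Lambda[f]$ in the
second gives
\begin{equation}\label{conc}
\PP\big(|\lambda(D)-\Lambda[f]|>\eps\big)\le2\eps .
\end{equation}
Part (ii) will be needed only in Section~\ref{thermo}.

\subsection{Approximate eigenvectors}
Because $T$ is indefinite, $\lambda(g)$ need not be convex in $g$. We work
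instead with the equation $Tg\phi=s\phi$, which is linear in $(g,s)$. If
$\lambda(g)>0$ and $u$ is a top eigenvector of $g^{1/2}Tg^{1/2}$, then
$\phi=Tg^{1/2}u$ is a nonzero solution with $s=\lambda(g)$. The converse is
stable.

\begin{lemma}\label{approx}
Let $g\in[0,1]^\F$, $s\le1$ and $\phi\ne0$. If
$\|(Tg-s)\phi\|\le\rho\|\phi\|$, then $\lambda(g)\ge s-2\sqrt\rho$.
\end{lemma}
\begin{proof}
We may assume $\|\phi\|=1$ and $s>2\sqrt\rho$, so that $s-\rho>\sqrt\rho$. The
vector $u=g^{1/2}\phi$ satisfies $\|u\|\ge\|Tg\phi\|\ge s-\rho$ and
$\|(g^{1/2}Tg^{1/2}-s)u\|\le\rho$. Hence $g^{1/2}Tg^{1/2}$ has an eigenvalue
within $\sqrt\rho$ of $s$.
\end{proof}

For $g,g'\in[0,1]^\F$ it follows that
$|\lambda(g)-\lambda(g')|\le2\|T(g-g')\|^{1/2}$. Bounding the operator norm
directly, or by the Hilbert--Schmidt norm, we get
\begin{equation}\label{cont}
|\lambda(g)-\lambda(g')|\le2\min\big(\|g-g'\|_\infty,\
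\sqrt\delta\,\|g-g'\|_2\big)^{1/2},
\end{equation}
where the norms on the right are those of vectors. Pinsker's inequality gives
\begin{equation}\label{pinsker}
I(\mu)\ge2\|\mu f-\bar g\|_2^2 .
\end{equation}
For $0<\gamma<1$, the \emph{$\gamma$-dilution} of $\mu$ is the profile
$\mu'_x=(1-\gamma)\mu_x+\gamma p_x$. It has the same support as $\mu$. By the
convexity of $h$ and by (\ref{cont}),
\begin{equation}\label{dilute}
I(\mu')\le(1-\gamma)I(\mu),\qquad
\lambda(\mu'f)\ge\lambda(\mu f)-2\sqrt\gamma .
\end{equation}

\subsection{Admissible profiles are realized}
We prove Proposition~\ref{low}. For a profile $\mu$, let $Q_\mu$ be the product
of the laws $\mu_x$, and put $g=\mu f$. We first show that
\begin{equation}\label{planted}
Q_\mu\big(\lambda(D)<\lambda(g)-2\delta^{1/8}\big)\le\sqrt\delta .
\end{equation}
This is trivial if $\lambda(g)=0$. Otherwise take a unit vector with
$Tg\phi=\lambda(g)\phi$. Under $Q_\mu$ the variables $D_x-g_x$ are independent
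and centered, so $\|T(D-g)\phi\|^2$ has mean at most $\delta$. Markov's
inequality and Lemma~\ref{approx} with $\rho=\delta^{1/4}$ give
(\ref{planted}).

Write $I_j=I(\mu^j)$ and discard the profiles of infinite cost. If some
$I_j\le\delta^{-1/2}$, then (\ref{cont}) and (\ref{pinsker}) give
$\lambda(\bar g)\ge t-2\delta^{1/8}$. In this case (\ref{planted}), applied to
the undeformed profile, proves the proposition.

Suppose that all $I_j>\delta^{-1/2}$. Let $\gamma=\delta^{1/8}$, let $Q_j$ be
the product measure of the $\gamma$-dilution of $\mu^j$, and let
$\ell_j=dQ_j/d\PP$. The supports are disjoint, so the $\ell_j$ are independent
under $\PP$. Since $-\ell\log\ell\le1$ and $\gamma I_j\ge4$,
\[
\int(\log\ell_j)_+\,dQ_j\le(1-\gamma)I_j+1\le(1-3\gamma/4)I_j .
\]
By Markov's inequality the event $G_j=\{\log\ell_j\le(1-\gamma/2)I_j\}$ has
$Q_j(G_j)\ge\gamma/4$. Put
\[
Z=\sum_jw_j\ell_j1_{G_j},\qquad w_j=\frac{e^{-I_j}}{\sum_ie^{-I_i}}\le e^{-I_j}.
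\]
Then $\EE Z\ge\gamma/4$, and
\[
\operatorname{Var}Z\le\sum_jw_j^2e^{(1-\gamma/2)I_j}\le\exp(-\delta^{-3/8}/2).
\]
Let $\mathcal B=\{\lambda(D)<t-2\sqrt\gamma-2\delta^{1/8}\}$. By
(\ref{dilute}) and (\ref{planted}),
$\EE[Z1_{\mathcal B}]\le\sum_jw_jQ_j(\mathcal B)\le\sqrt\delta$. Therefore
\[
\PP(\mathcal B)\le\PP(Z<\gamma/8)+8\sqrt\delta/\gamma
\le64\,\delta^{-1/4}\exp(-\delta^{-3/8}/2)+8\delta^{3/8}.
\]
In view of (\ref{small}), this proves Proposition~\ref{low}.

\subsection{A sparse code for the top eigenvector}\label{code}
By Appendix~\ref{appA}, it is enough to prove Proposition~\ref{up} when all
nonzero entries of $T$ have modulus $1/d$ and each row has at most $d$ of them,
with $\delta=1/d$. We assume this here and in Subsection~\ref{cover}. Distances
refer to the graph of the nonzero entries. Set
\[
r=\frac{\eps^2}{64},\qquad L=\frac{128}{(\eps r)^2},\qquad
b=\frac{128\,e^L}{\eps^2}.
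\]
Since $L$ is a constant times $\eps^{-6}$, condition (\ref{small}) makes $d$
larger than any prescribed power of $e^L$.

For $z\in\{0,\pm1,\pm i\}^\F$ let $k(z)$ be the size of its support. Let
$\phi^z$ be obtained by projecting each coordinate of $\sqrt d\,Tz$ onto the
closed unit disc, and let $U_z$ be the support of $\phi^z$. Then
\begin{equation}\label{phiz}
\|\phi^z\|_\infty\le1,\qquad\|\phi^z\|_1\le\sqrt d\,k(z),\qquad
|U_z|\le d\,k(z).
\end{equation}
Call two states \emph{close} if their distance is at most $4$. A \emph{code} is
a nonzero $z$ whose support is connected under closeness and which satisfies
\begin{equation}\label{sparse}
\sqrt d\,k(z)\le b\,\|\phi^z\|^2 .
\end{equation}

There are few codes near a given state $y$. If $y\in U_z$, the support of $z$
contains a neighbor of $y$. A connected set of size $k$ is the range of a walk
of $2(k-1)$ steps from any of its points, and each step has at most $2d^4$
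choices. Hence
\begin{equation}\label{count}
\#\{\text{codes }z:\ k(z)=k,\ y\in U_z\}\le d\,4^k(2d^4)^{2k}\le d^{10k}.
\end{equation}

\begin{lemma}\label{codelemma}
If $g\in[0,1]^\F$ and $s=\lambda(g)\ge\eps$, there is a code $z$ with
$\|(Tg-s)\phi^z\|\le r\|\phi^z\|$.
\end{lemma}
\begin{proof}
\emph{Flattening.} Let $u$ be a unit top eigenvector of $B=g^{1/2}Tg^{1/2}$.
Partition its support according to the integer part of $\theta+L^{-1}\log|u_x|$,
with $\theta$ uniform in $[0,1)$. Two states $x,y$ are separated with
probability at most $L^{-1}\big|\log|u_x/u_y|\big|$. From $|q|\le\cosh q$ we get
\[
|u_x||u_y|\,\big|\log|u_x/u_y|\big|\le\tfrac12(|u_x|^2+|u_y|^2).
\]
By (\ref{norm}), the separated pairs thus contribute at most $1/L$ to
$\langle u,Bu\rangle$ on average. So for some $\theta$, the restriction $w\ne0$
of $u$ to one of the parts satisfies $\langle w,Bw\rangle\ge(s-1/L)\|w\|^2$.

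Rescale $w$ so that its nonzero entries have modulus in $[e^{-L},1]$, and put
$m=\|w\|$. Then $\|w\|_1\le e^Lm^2$. Since $0\le s-B\le2$, we also have
$\|(B-s)w\|^2\le2m^2/L$. Let $\psi=g^{1/2}w$ and $\phi=T\psi$. Using
$g^{1/2}\phi=Bw$ and $(Tg-s)\phi=Tg^{1/2}(B-s)w$, we obtain
\[
\|\phi\|_\infty\le1,\qquad\|\phi\|\ge\eps m/2,\qquad
\|(Tg-s)\phi\|\le m\sqrt{2/L}.
\]

\emph{Sampling.} Choose the $z_x$ independently, equal to $\pm1$ with
probability $(\operatorname{Re}\psi_x)_\pm/\sqrt d$, to $\pm i$ with probability
$(\operatorname{Im}\psi_x)_\pm/\sqrt d$, and to $0$ otherwise. Then $\sqrt d\,z$
has mean $\psi$. The columns of $T$ have squared norm at most $1/d$, so
\[
\EE\|\sqrt d\,Tz-\phi\|^2\le\EE\,k(z)\le2\|\psi\|_1/\sqrt d\le2e^Lm^2/\sqrt d .
\]
Fix a $z$ for which both $\|\sqrt d\,Tz-\phi\|^2$ and $k(z)$ are at most
$4e^Lm^2/\sqrt d$. Projection onto the disc does not increase the distance to
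$\phi$, and $\sqrt d\ge64Le^L$. Hence $\|\phi^z-\phi\|\le m/(4\sqrt L)$. It
follows that $\|\phi^z\|\ge\eps m/4$ and $\|(Tg-s)\phi^z\|\le2m/\sqrt L$. By the
choice of $L$ and $b$,
\begin{equation}\label{additive}
r^{-2}\|(Tg-s)\phi^z\|^2+b^{-1}\sqrt d\,k(z)\le\|\phi^z\|^2 ,
\end{equation}
since each term on the left is at most half of the right side.

\emph{Splitting.} Write $z$ as the sum of its restrictions $z'$ to the
components of its support under closeness. Both $\phi^{z'}$ and
$(Tg-s)\phi^{z'}$ are supported within distance $2$ of the component, and
distinct components are at distance at least $5$. All three terms of
(\ref{additive}) are therefore additive over the components. So some $z'\neq0$
satisfies (\ref{additive}), and it is the required code.
\end{proof}

\subsection{No better profile is realized}\label{cover}
We prove Proposition~\ref{up}. For a code $z$ let
\[
\mathcal C_z=\big\{g\in[0,1]^\F:\ \|(Tg-s)\phi^z\|\le r\|\phi^z\|
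\text{ for some }s\in[t+\eps,1]\big\}.
\]
This set is compact and convex, being the projection of a compact convex set of
pairs $(g,s)$. Membership depends only on the coordinates in $U_z$. Put
$J_z=-\log\PP(D\in\mathcal C_z)$ and keep only the codes with $J_z<\infty$. By
Lemma~\ref{codelemma} and the hypothesis,
\begin{equation}\label{union}
\eps<\sum_ze^{-J_z}.
\end{equation}

\emph{Each code defines a profile.} Let $\nu^z_x$ be the law of $V_x$
conditioned on $D\in\mathcal C_z$. The profile $\nu^z$ is supported in $U_z$.
The conditioned measure has relative entropy $J_z$ with respect to the product
measure $\PP$, and this is at least the sum of the relative entropies of its
marginals. Thus $I(\nu^z)\le J_z$. By convexity, the conditional mean
$g^z=\nu^zf$ belongs to $\mathcal C_z$. Let $\mu^z$ be the $r$-dilution of
$\nu^z$. Lemma~\ref{approx} and (\ref{dilute}) give
\begin{equation}\label{muz}
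I(\mu^z)\le(1-r)J_z,\qquad\lambda(\mu^zf)\ge t+\eps-4\sqrt r>t .
\end{equation}

\emph{Each code is expensive.} Let $s$ be a value that witnesses
$g^z\in\mathcal C_z$. Since $\lambda(\bar g)\le s-\eps$, Lemma~\ref{approx}
implies $\|(T\bar g-s)\phi^z\|\ge(\eps^2/4)\|\phi^z\|=16r\|\phi^z\|$. As
$\|\phi^z\|_\infty\le1$,
\[
\|g^z-\bar g\|_2\ge\|T(g^z-\bar g)\phi^z\|\ge r\|\phi^z\| .
\]
By (\ref{pinsker}) and (\ref{sparse}),
\begin{equation}\label{expensive}
J_z\ge2r^2\|\phi^z\|^2,\qquad rJ_z/2\ge\beta\,k(z),\qquad
\text{where }\beta=r^3\sqrt d/b .
\end{equation}

\emph{Selection of disjoint codes.} Go through the codes in order of increasing
$J_z$, and select $z$ if $U_z$ is disjoint from the sets of the codes already
selected. Call the selected codes $z_j$, and put $J_j=J_{z_j}$ and $k_j=k(z_j)$.
For every code $z$ there is a $j$ such that $U_z$ meets $U_{z_j}$ and
$J_j\le J_z$. For this $j$,
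\[
e^{-J_z}\le e^{-(1-r)J_j}\,e^{-rJ_j/2}\,e^{-rJ_z/2}
\le e^{-(1-r)J_j}\,e^{-\beta k_j}\,e^{-\beta k(z)} .
\]
Combining this with (\ref{phiz}), (\ref{count}) and (\ref{union}), we find
\[
\eps<\sum_je^{-(1-r)J_j}\,\big(d\,k_je^{-\beta k_j}\big)
\sum_{k\ge1}d^{10k}e^{-\beta k}.
\]
By (\ref{small}), $\beta\ge10\log d+\log(2/\eps)$. The factor in parentheses is
then at most $1$, and the last sum is at most $\eps$. Hence
\begin{equation}\label{packing}
\sum_je^{-(1-r)J_j}>1 .
\end{equation}
By (\ref{muz}), the profiles $\mu^{z_j}$ form the family required in (i).

\emph{Each code contains a trap.} Fix $j$. Put $\phi=\phi^{z_j}$ and
$\psi=g^{z_j}\phi$, and let $s\ge\eps$ be as above. Then
$\|T\psi-s\phi\|\le r\|\phi\|$, so that
$(s-r)\|\phi\|\le\|\psi\|\le\|\phi\|$. Since
$\langle\psi,\phi\rangle\ge\|\psi\|^2$,
\[
\langle\psi,T\psi\rangle\ge\|\psi\|\big(s\|\psi\|-r\|\phi\|\big)
\ge(s-r)\big(s(s-r)-r\big)\|\phi\|^2\ge\tfrac12\eps^3\|\phi\|^2 .
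\]
By (\ref{phiz}) and (\ref{sparse}), $\|\psi\|_1\le b\|\phi\|^2$. Let
$\kappa=\eps^6/(64b)$ and $S_j=\{x:|\psi_x|\ge\kappa\}\subset U_{z_j}$. The part
of $\psi$ outside $S_j$ has norm at most
$\sqrt{\kappa b}\,\|\phi\|=\eps^3\|\phi\|/8$. Deleting it lowers
$\langle\psi,T\psi\rangle$ by at most $\eps^3\|\phi\|^2/4$, so
$\lambda(1_{S_j})\ge\eps^3/4$. Moreover, by (\ref{expensive}),
\[
|S_j|\le b\|\phi\|^2/\kappa\le bJ_j/(2r^2\kappa).
\]
With $c=\min(\eps^3/4,\,r^2\kappa/b)$ we have $c|S_j|\le J_j/2$, and (ii)
follows from (\ref{packing}).

\subsection{Homogeneous systems}\label{homog}
We show that a homogeneous system satisfies
\begin{equation}\label{hom}
\Lambda[f]\le\Lh[f]\le\Lambda[f]+\eps .
\end{equation}
An admissible family either contains the undeformed profile or has at most $M$
members. In both cases one member has cost at most $\log M$, which gives the
first inequality.

For the second, note that a nonempty set $S$ has at least $M/|S|^2$ pairwise
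disjoint translates under the group. Indeed, if a maximal disjoint collection
has $l$ members, every translate meets their union, while a uniformly random
translate does so with probability at most $l|S|^2/M$.

Let $I(\mu)\le\log M$ and $\gamma=\eps^2/16$. Reset $\mu_x$ to $p_x$ wherever
$|(\mu f)_x-\bar g_x|\le\gamma$, and then take the $\gamma$-dilution. By
(\ref{cont})--(\ref{dilute}), the new profile has cost at most
$(1-\gamma)\log M$, its support $S$ has at most $\log M/(2\gamma^2)$ states, and
$\lambda$ has decreased by at most $4\sqrt\gamma=\eps$. If $S$ is empty, this
profile is admissible by itself. Otherwise its disjoint translates are
admissible as soon as $M^\gamma\ge|S|^2$, which holds for
$\log M\ge C_1\eps^{-4}$ with an absolute constant $C_1$. For smaller $M$,
(\ref{small}) gives $\Lh[f]\le M\delta\le\eps$. This proves (\ref{hom}).

\subsection{Passage to the energy}
\begin{lemma}\label{energy}
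Let $\Phi$ be a nondecreasing function such that, for every $E$,
\[
\PP\big(|\lambda(f_E(V))-\Phi(E)|>\tau/2\big)\le\tau/2 .
\]
Put $E'=\sup\{E:\Phi(E)<1\}$. Then
$\PP(|E_0-\min(V_{\min},E')|>2\tau)\le\tau$.
\end{lemma}
\begin{proof}
The diagonal matrix $W=1/f_E(V)$ satisfies
\[
V-E\le W\le V-\min(E,V_{\min}-\tau).
\]
Let $E<E'$. With probability at least $1-\tau/2$ we have
$\lambda(W^{-1})\le1+\tau/2$. By (\ref{BS}) and $\|T\|\le1$, this implies
$W-T\ge-\tau/2$, and hence $E_0\ge\min(E,V_{\min}-\tau)-\tau/2$.

Let $E>E'$. With probability at least $1-\tau/2$ we have
$s=\lambda(W^{-1})\ge1-\tau/2$. Some unit vector $\psi$ then has
$\langle\psi,T\psi\rangle=s\langle\psi,W\psi\rangle$. Thus
$\langle\psi,(W-T)\psi\rangle\le\tau$ and $E_0\le E+\tau$.

Finally $E_0\le V_{\min}$, because $T$ has zero diagonal. Let $E$ tend to $E'$
in the two bounds.
\end{proof}

Apply (\ref{conc}) and (\ref{hom}) with $f=\tau f_E$ and $\eps=\tau^2/4$. They
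give the hypothesis of Lemma~\ref{energy} for $\Phi(E)=\Lambda[f_E]$ and, in the
homogeneous case, for $\Phi(E)=\Lh[f_E]$. This proves Theorem~\ref{thm1}.

\section{Thermodynamic limit: traps and universality}\label{thermo}
We now prove Theorem~\ref{thm2}. We use the following thinning property, proved
in Appendix~\ref{appB}. For every set $S$ and every $\alpha\in(0,1]$ there is
$S'\subset S$ with
\begin{equation}\label{thin}
|S'|\le\alpha|S|,\qquad\lambda(1_{S'})\ge\alpha\lambda(1_S)-2\delta .
\end{equation}

Assume first that $\Theta\to0$, and fix $\eps$. If the sets of
Proposition~\ref{up}(ii) existed, thinning them with $\alpha=c$ would give
$\Theta\ge c^2-2\delta$. This is false far enough along the sequence.
Propositions~\ref{low} and \ref{up} with $t=\lambda(\bar g)$ then give
\[
\PP\Big(\Big|\lambda(D)-\lambda_0\int f\,dp\Big|>\eps\Big)\le2\eps
\]
for all $f$ and $p$. By Lemma~\ref{energy}, for each $\tau$ we eventually have,
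for all $p$,
\begin{equation}\label{univ}
\PP\big(|E_0-\min(V_{\min},E')|>2\tau\big)\le\tau,\qquad
E'=\sup\Big\{E:\lambda_0\int f_E\,dp<1\Big\}.
\end{equation}
Removing the cut-off as in Section~\ref{main} gives (b).

To obtain (c), let $T^{\mathrm c}$ be the matrix with zero diagonal and all
other entries equal to $\lambda_0/(M-1)$, which is at most $\delta$. It
satisfies (\ref{norm}), its largest eigenvalue is $\lambda_0$, and its trap
depth is at most $\log M/(M-1)$. So (\ref{univ}) also holds for
$V-T^{\mathrm c}$, with the same $V_{\min}$ and $E'$. If $\Pi$ is the projector
onto the constant vector, then $\|T^{\mathrm c}-\lambda_0\Pi\|\le\delta$. The
secular equation for a rank-one perturbation shows that the lowest eigenvalue of
$V-\lambda_0\Pi$ is $\EOP(\hat p)$. This proves (c).

Assume now that $\Theta>\theta>0$ along a subsequence, and let the sets $S_j$
attain $\Theta$. Since $\lambda(1_S)\le\delta|S|$, they have
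$|S_j|\ge\theta/\delta$. Choose $q\in(0,1/e)$ so small that
$\alpha=1/(2\log(1/q))$ satisfies $\alpha\theta>4q$. Let $V_x$ equal $0$ with
probability $q$ and $2$ otherwise, and let $S_j'$ be given by (\ref{thin}). The
events that $V$ vanishes on $S_j'$ are independent, and their probabilities add
up to
\[
\sum_jq^{|S_j'|}\ge\sum_je^{-|S_j|/2}\ge e^{\theta/(2\delta)}\to\infty .
\]
With probability tending to one, one of them occurs, and then
$E_0\le-4q+2\delta$. On the other hand $\int p(dv)/(v+2q)<1$, so
$\EOP(p)\ge-2q$. In the same way $\EOP(\hat p)\ge-2q-o(1)$ in probability. Both
(b) and (c) fail.

Finally, for a homogeneous system, thin a set attaining $\Theta'$ with
$\alpha=1/2$ and take its disjoint translates as in Subsection~\ref{homog}. This
gives $\Theta\ge\Theta'/2-2\delta$ once $\sqrt M\ge(\log M)^2$. Together with
(\ref{Thetap}), it completes the proof of Theorem~\ref{thm2}.

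The argument also locates the gap in the derivation of \cite{OP}. A walk with
many links rarely returns to a given state in a few steps. The long paths that
determine the ground state can nevertheless remain in a trap, and they then meet
the same potential values again and again.

\section{Many-body lattice models: fermions and hard-core bosons}\label{lattice}
Consider $N$ fermions or hard-core bosons on $n$ sites, with
\[
K=-\sum_{i\ne j}\eta_{ij}\,c_i^\dagger c_j,\qquad
\eta_{ji}=\overline{\eta_{ij}},\qquad\eta_*=\max_i\sum_j|\eta_{ij}| .
\]
In the occupation-number basis, (\ref{norm}) holds with the unit $\eta_*N$ and
$\delta=1/N$.

\begin{theorem}\label{thm3}
If $N\to\infty$ and $\log\log n=o(N)$, then statements {\rm(a)--(c)} of
Theorem~\ref{thm2} hold for every choice of the $\eta_{ij}$. For
nearest-neighbor hopping on a ring and $N\to\infty$, the condition
$\log\log n=o(N)$ is also necessary.
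\end{theorem}
\begin{proof}
We claim that the restriction $T_S$ of $T$ to any nonempty set $S$ satisfies
\begin{equation}\label{FK}
\|T_S\|\le2\sqrt{\log_2|S|/N}.
\end{equation}
We use the standard method of orienting the links, as in \cite{Hayes}. Choose a
site whose occupation is not constant on $S$, and split $S$ in two according to
that occupation. Orient the links between the two parts from the smaller part to
the larger, and repeat inside each part. The hops that change the occupation of
a given site have total modulus at most $1/N$ from any state. A state lies in
the smaller part at most $\log_2|S|$ times. Hence $T_S=R+R^\dagger$, where $R$
has absolute row sums at most $\log_2|S|/N$ and absolute column sums at most
$1$. The Schur test gives (\ref{FK}). Since $M\le n^N$, (\ref{Thetap}) and
(\ref{FK}) imply
\[
\Theta\le2\sqrt{\log_2(N\log n)/N}\to0 .
\]

For the ring, suppose that $\log\log n\ge\alpha N$ along a subsequence, with
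$0<\alpha\le1$, and put $m=\lfloor\alpha N\rfloor$. Divide a window of $2N$
consecutive sites into $N$ dimers with one particle each. Let the first $m$
particles occupy either site of their dimer, and fix the others. This defines a
set $S$ of $2^m$ states. On $S$ the matrix $2NT$ is the adjacency matrix of the
$m$-cube, for both statistics, so $\lambda(1_S)=m/(2N)$. There are
$\lfloor n/(2N)\rfloor$ disjoint windows, which exceeds $\exp(2^m)$ for large
$N$. Thus $\Theta\ge\alpha/2-o(1)$.
\end{proof}

Theorem~\ref{thm3} covers the three families simulated in \cite{OP}, with
discrete or continuous potentials. At fixed density in $(0,1)$ the unit
$\eta_*N$ is comparable to $|E_0^{(0)}|$ in each of them. For long-range bosons
$|E_0^{(0)}|=\eta N(n-N)$, and for nearest-neighbor hopping it suffices to take
a trial state with particles on disjoint dimers. The rescaled energy
$E_0/|E_0^{(0)}|$ therefore has the limit predicted in \cite{OP}.

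The proof of (\ref{FK}) applies unchanged to $N$ spins with
$T=N^{-1}\sum_i\sigma_i^x$. So the quantum random energy model is universal for
every distribution of its levels.

In all these systems, suppose that the law depends on $M$ and converges weakly
to a point mass at $\bar v$, and that $\lambda_0$ stays away from zero. Then
(\ref{univ}) gives
\begin{equation}\label{peaked}
E_0=\min(V_{\min},\ \bar v-\lambda_0)+o(1)
\end{equation}
in probability. For Gaussian levels on the hypercube this is the known
leading-order energy \cite{JKKM,MW1}. For the binomial impurity potential of
\cite{OP}, with impurity probability $q$, the formula given there has $0$ in
place of $V_{\min}$. At half filling this is correct for $q<3/4$, since then
$M(1-q)^N\to\infty$ and the level $0$ occurs. For $q>3/4$ that level is absent
with probability tending to one, and (\ref{peaked}) must be used.

\section{Many-body lattice models: a trapped phase}\label{trapped}
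Consider one particle on $n$ sites, each of which carries a spin $1/2$, so that
$M=n2^n$. Let
\[
T=aT_1+(1-a)T_2,\qquad0<a<1,
\]
where $T_1$ moves the particle to any other site with amplitude $1/(n-1)$ and
$T_2=n^{-1}\sum_i\sigma_i^x$. The system is connected and homogeneous, every
state has $2n-1$ links, and $\lambda_0=1$. If all energies are multiplied by
$n$, the hopping coefficients are of order one and $E_0^{(0)}=-n$ diverges. The
hypotheses of \cite{OP} are therefore satisfied.

\begin{theorem}\label{thm4}
For a fixed law $p$ with $v_{\min}>-\infty$, the energy $E_0$ converges in
probability as $n\to\infty$ to the solution $e_0$, in the sense of
{\rm(\ref{neweq})}, of
\begin{equation}\label{example}
\max\Big\{\int\frac{p(dv)}{v-e_0},\ \
a\sup_{h(\nu|p)\le\log2}\int\frac{\nu(dv)}{v-e_0}\Big\}=1,
\qquad e_0\le v_{\min}.
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{conc}), (\ref{hom}), Lemma~\ref{energy} and the removal of the cut-off,
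it suffices to show that, uniformly in $f:\mathbb R\to[0,1]$,
\[
\Lh[f]\to\max\Big\{\bar g,\ a\sup_{h(\nu|p)\le\log2}\int f\,d\nu\Big\},
\qquad\bar g=\int f\,dp .
\]
Call \emph{fiber} the set of the $n$ states with a given spin configuration. The
undeformed profile gives $\bar g$. The profile equal to $\nu$ on one fiber costs
$nh(\nu|p)\le\log M$ and gives at least $a\int f\,d\nu$. This is the lower
bound.

For the upper bound, let $I(\mu)\le\log M$ and $g=\mu f$, and fix $\gamma>0$.
Let $Y$ be the union of the fibers on which $g$ exceeds $\bar g+\gamma$
somewhere. By (\ref{pinsker}) there are $O(n)$ such fibers, so $Y$ and its
neighbors comprise $O(n^3)$ states. By the spin version of (\ref{FK}), the
entries of $T_2$ with an index in $Y$ form a matrix of norm $o(1)$.

After these entries are deleted, each fiber of $Y$ is decoupled from all other
states. The complement of $Y$ contributes at most $\bar g+\gamma$ to
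$\lambda(g)$. A fiber contributes at most
\[
\frac a{n-1}\sum_{x\in\text{fiber}}g_x=\frac{an}{n-1}\int f\,d\nu ,
\]
where $\nu$ is the average of the $\mu_x$ over the fiber. By convexity,
$h(\nu|p)\le n^{-1}\log M=\log2+o(1)$. A dilution by $o(1)$ brings this down to
$\log2$ and changes $\int f\,d\nu$ by $o(1)$. Since $\gamma$ is arbitrary, the
claim follows.
\end{proof}

Take two levels $0$ and $v>0$, the first with probability $p_1$, and assume
$1/2\le p_1<a$. The point mass at $0$ is then an allowed $\nu$, and
(\ref{example}) gives $e_0=\min(\EOP(p),-a)$. Explicitly,
\[
e_0=\begin{cases}
\frac12\Big[v-1-\sqrt{(v-1)^2+4p_1v}\,\Big],&v\le v_c,\\[4pt]
-a,&v\ge v_c,
\end{cases}
\qquad v_c=\frac{a(1-a)}{a-p_1}.
\]
For instance, $p_1=0.6$ and $a=0.8$ give $v_c=0.8$. Equation (\ref{OPeq})
predicts the first line for all $v$, and no transition as long as $p_1>0$. The
true energy departs from it at $v_c$, where the derivative jumps from a positive
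value to zero.

The phase at $v>v_c$ is not frozen. The lowest eigenvalue of $V-sT$ is concave
in $s$, and it converges to $s\,e_0(v/s)=-sa$ for $s$ near $1$. The hopping
energy of the ground state therefore converges to $-a$, and its potential energy
to $0$.

\section{Conclusions}\label{concl}
At diverging connectivity, the ground-state energy of a random potential system
is that of the best effective medium that a typical sample realizes somewhere in
the space of states. For homogeneous systems the available media are those of
relative entropy at most $\log M$. The Ostilli--Presilla equation keeps only the
uniform medium, and it is exact for all laws precisely when the trap depth
vanishes. This is the case for lattice fermions and hard-core bosons unless they
are doubly exponentially dilute. With traps, the energy depends on the geometry
and further phases appear.

Two questions are left open. Our errors are measured in units of the largest
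absolute row sum of $K$, so we do not resolve the scale $|E_0^{(0)}|$ when it is
much smaller than that sum. Also, the rate in Theorem~\ref{thm1} is only
logarithmic in the connectivity, and we do not prove the correction proportional
to its inverse that was observed numerically in \cite{OP}.

\appendix
\section{Reduction to hopping coefficients of equal modulus}\label{appA}
We use the following theorem of Kyng, Luh and Song \cite{KLS}. Let $\xi_l$ be
finitely many independent real random variables with finite support, let
$u_l\in\mathbb C^M$, and put
$\sigma^2=\|\sum_l\operatorname{Var}(\xi_l)(u_lu_l^\dagger)^2\|$. Then there are
values $\zeta_l$ in the supports of the $\xi_l$ such that
$\|\sum_l(\EE\xi_l-\zeta_l)u_lu_l^\dagger\|\le4\sigma$.

For each link $l=\{x,y\}$ write $T_{xy}=\omega|T_{xy}|$. Take
$u_l=e_x+\bar\omega e_y$, where $e_x$ are the basis vectors, and let
$\xi_l\in\{0,\delta\}$ have mean $|T_{xy}|$. Then
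$\sum_l\EE\xi_l\,u_lu_l^\dagger=\Delta+T$, where $\Delta$ is the diagonal matrix
of absolute row sums. Since $\operatorname{Var}\xi_l\le\delta\,\EE\xi_l$ and
$\|u_l\|^2=2$, we have $\sigma^2\le2\delta\|\Delta+T\|\le4\delta$.

The theorem yields a hopping matrix $\tilde T$ with entries of modulus $0$ or
$\delta$, and with absolute row sums $\tilde\Delta$, such that
$\|\Delta+T-\tilde\Delta-\tilde T\|\le8\sqrt\delta$. Taking diagonal entries
gives $\|\Delta-\tilde\Delta\|\le8\sqrt\delta$, and hence
$\|T-\tilde T\|\le16\sqrt\delta$. Put
\[
T'=\frac{\tilde T}{1+8\sqrt\delta},\qquad d=\frac{1+8\sqrt\delta}{\delta}.
\]
The nonzero entries of $T'$ have modulus $1/d$, each row has at most $d$ of
them, and $\|T-T'\|\le24\sqrt\delta$.

Passing from $T$ to $T'$ changes $\lambda(g)$ by at most $24\sqrt\delta$ for
every $g\in[0,1]^\F$. The hypotheses of Proposition~\ref{up} for $(T,t,\eps)$
therefore imply those for $(T',t+24\sqrt\delta,\eps/2)$. The conclusions for
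$T'$ give those for $T$, with the constant $c(\eps/2)/2$, because
$24\sqrt\delta\le c(\eps/2)/2$ by (\ref{small}).

\section{Proof of Equation (\ref{thin})}\label{appB}
Let $k=|S|$, $m=\lfloor\alpha k\rfloor$ and $s=\lambda(1_S)\le k\delta$. If
$m<2$, then $\alpha s<2\delta$ and the empty set will do. Otherwise let $\psi$
be a unit top eigenvector of $T_S$, and let $\psi'$ be its restriction to a
uniformly random subset of $S$ with $m$ elements. Since $T$ has zero diagonal,
\[
\EE\langle\psi',T\psi'\rangle=\frac{m(m-1)}{k(k-1)}\,s,\qquad
\EE\|\psi'\|^2=\frac mk .
\]
Some subset $S'$ of size $m$ therefore has
\[
\lambda(1_{S'})\ge\frac{m-1}{k-1}\,s\ge\Big(\alpha-\frac2k\Big)s
\ge\alpha s-2\delta .
\]

\end{document}
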